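\documentclass{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Robust Market Convergence: A Short Proof}
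\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Criens showed that the uncertainty sets of rescaled discrete time market models converge, in Hausdorff distance, to the uncertainty set of a model with uncertain drift and volatility, and that worst-case expectations converge with them. We give a short proof of this theorem from textbook stochastic calculus. Limits of the discrete models are identified by a supermartingale inequality. Conversely, a given continuous model is approximated by a forward induction over blocks of time, in which a random choice of action is imitated by cutting small cubes into slabs. The proof needs neither relaxed controls nor the density of strong controls, and the action space may be any compact metric space.
\end{abstract}

\maketitle

\section{Introduction}

A robust market model describes prices by a set of laws, its \emph{uncertainty set}. Such models are studied in discrete time, following Bouchard and Nutz \cite{BN}, and in continuous time, following Peng \cite{Pe}. An invariance principle that links the two should say that the sets themselves converge.

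Criens \cite[Theorem~2.7]{Cr} proved such a principle for the following models. In discrete time, a chain moves with a kernel $\Pi_h(\lambda,\cdot,\cdot)$, where the action $\lambda$ is chosen at each step as a function of the observed path. Linear interpolation gives a set $\sD^h_\ell$ of laws on the space of continuous paths. In continuous time, the set $\sC$ consists of the semimartingale laws whose drift and covariance lie in a convex set $\Theta(X_t)$. Under Stroock--Varadhan type conditions and a Lipschitz condition, $\sD^h_\ell\to\sC$ in Hausdorff distance, and
\[
\sup_{Q\in\sD^h_\ell}E^Q[\varphi]\longrightarrow\sup_{Q\in\sC}E^Q[\varphi]
\]
for bounded, almost surely continuous $\varphi$.

This paper gives a simpler proof of the full theorem. As in \cite{Cr}, there is an upper part (limits of discrete models lie in $\sC$) and a lower part (every element of $\sC$ is such a limit). The lower part is the harder one, because a law in $\sC$ may use external randomness, while the chains have to act deterministically on their own past.

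The only earlier proof known to us is the one in \cite{Cr}. For the lower part, it represents $\sC$ by relaxed controls and quotes the density of strong controls from \cite[Lemma~5.7]{PTZ}. It then makes these controls continuous by a metric projection in a Banach space, and identifies the limit of the chains through a path-dependent martingale problem. The upper part uses either relaxed controls or set-valued analysis. Compactness of $\sC$ is quoted from earlier work.

Our argument avoids these steps and rests on two elementary facts.
\begin{enumerate}
\item A law belongs to $\sC$ exactly when $f(X)-\int_0^\cdot Gf(X_s)\,ds$ is a supermartingale for all test functions $f$, where $G$ is the maximum of the generators. This property passes to weak limits. It yields the compactness of $\sC$, the upper part, and the convergence of the chains under a constant action.
\item If random vectors $V_n$ converge in law to a vector $V$ with an atomless coordinate, then any finitely valued $U$, defined together with $V$, can be imitated by functions of $V_n$: there are maps $\alpha_n$ such that $(V_n,\alpha_n(V_n))\to(V,U)$ in law. We apply this once per block of time, with $V_n$ the past of the chain and $U$ the next action of the target model. This yields the lower part.
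\end{enumerate}

Both facts have a history. Supermartingale descriptions of sets of It\^o processes are due to Krylov \cite{Kr02}; see \cite{PCP} for a recent use. For constant $\Theta$, Dolinsky, Nutz and Soner \cite{DNS} identify limits by a related separation argument. They also show that the convex hull of the laws given by continuous strong controls is dense; see \cite{Ka} for density without the convex hull. The second fact is a variant, with a moving marginal, of the well-known density of Monge couplings. Beiglb\"ock and Lacker \cite[Sections~2 and~3]{BL}, following \cite{CDL}, iterate that density in time to approximate causal couplings by adapted ones. Their induction is the closest precedent for ours. Exact derandomization in atomless decision processes is studied in \cite{FP}. Step controls, and chains that hold an action over a block of steps, are classical \cite{Kr80,KD}.

Our contribution is to run the induction directly on the laws of the chains, keeping track of the states only. No strong control is then constructed, the policies need not be continuous, and the only martingale problems for which we need uniqueness have a constant action. All steps that concern uncertainty sets are proved below, and no result of \cite{Cr} is used.

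Section~\ref{sec:main} contains the setting and the theorem. Section~\ref{sec:rep} gives two descriptions of the continuous model. Compactness and Hausdorff convergence are established in Sections~\ref{sec:rep} and~\ref{sec:pf}, and Section~\ref{sec:val} treats worst-case expectations.

\section{The Models and the Limit Theorem}\label{sec:main}

\subsection{Coefficients and Assumptions}
Fix a nonempty compact metric space $\Lambda$ and integers $m,r\geq1$, and put $d:=r+m$. We write points of $\R^d$ as $z=(w,x)\in\R^r\times\R^m$ and set $\pi_m(z):=x$. For a Polish space $E$, the space $\cP(E)$ of Borel probability measures carries the weak topology.

\begin{SA}\label{SA1}
For every $h>0$, a continuous map $\Pi_h\colon\Lambda\times\R^d\to\cP(\R^d)$ is given.
\end{SA}

Its truncated moments and its tails are
\begin{align*}
b_h(\lambda,z)&:=\frac1h\int_{\|y-z\|\leq1}(y-z)\,\Pi_h(\lambda,z,dy),\\
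a_h(\lambda,z)&:=\frac1h\int_{\|y-z\|\leq1}(y-z)(y-z)^*\,\Pi_h(\lambda,z,dy),\\
\Delta_h^\eps&:=\frac1h\sup_{\lambda,z}\Pi_h(\lambda,z,\{y\colon\|y-z\|\geq\eps\}).
\end{align*}

\begin{SA}\label{SA2}
For some $\delta>0$, the functions $b_h$ and $a_h$ with $h\leq\delta$ are uniformly bounded. For every $\eps>0$, we have $\Delta_h^\eps\to0$ as $h\searrow0$.
\end{SA}

\begin{SA}\label{SA3}
There are bounded continuous maps $b\colon\Lambda\times\R^m\to\R^m$ and $\sigma\colon\Lambda\times\R^m\to\R^{m\times r}$ such that
\[
\Theta(x):=\{(b(\lambda,x),\sigma\sigma^*(\lambda,x))\colon\lambda\in\Lambda\}
\]
is convex for every $x$, and such that, uniformly on compact sets as $h\searrow0$,
\[
b_h\to\bar b:=\begin{pmatrix}0_r\\ b\end{pmatrix},\qquad
a_h\to\bar a:=\begin{pmatrix}\mathrm{Id}_r&\sigma^*\\ \sigma&\sigma\sigma^*\end{pmatrix}.
\]
In $\bar b(\lambda,z)$ and $\bar a(\lambda,z)$, the maps $b$ and $\sigma$ are evaluated at $(\lambda,\pi_m(z))$.
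\end{SA}

The next condition is assumed only where stated.

\begin{condition}\label{Lip}
The maps $b(\lambda,\cdot)$ and $\sigma(\lambda,\cdot)$ are Lipschitz continuous, with a constant that does not depend on $\lambda$.
\end{condition}

These are the hypotheses of \cite{Cr}, except that $\Lambda$ is there also required to be a convex subset of a strictly convex separable Banach space.

\subsection{The Uncertainty Sets}
Let $\Omega^k:=C(\R_+;\R^k)$ have the local uniform topology, the coordinate process $X$ and the natural filtration $(\cF^k_t)$. For $x\in\R^m$, let $\sC(x)$ be the set of all $Q\in\cP(\Omega^m)$ under which $X$ is a semimartingale with $X_0=x$ whose characteristics $(B,C)$ are absolutely continuous and satisfy
\[
(dB_t/dt,\,dC_t/dt)\in\Theta(X_t)\qquad(dt\otimes Q)\text{-a.e.}
\]
We use the usual augmentation for stochastic calculus. This changes neither the semimartingale property nor the characteristics \cite[Proposition~2.2]{NN}.

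Let $Y$ be the coordinate process on $(\R^d)^{\mathbb Z_+}$, with natural filtration $(\cG_k)$. For $z\in\R^d$, let $\sD^h(z)$ be the set of all laws
\[
P(dy_0,dy_1,\dots)=\delta_z(dy_0)\prod_{k\geq1}P^k(y_0,\dots,y_{k-1},dy_k)
\]
with measurable kernels such that
\[
P^k(y_0,\dots,y_{k-1},\cdot)\in\{\Pi_h(\lambda,y_{k-1},\cdot)\colon\lambda\in\Lambda\}.
\]
The proof works whether measurable means Borel or universally measurable. Let $\sY(h)$ be the path that equals $Y_k$ at time $kh$ and is affine between these times. For $x\in\R^m$, put
\[
\sD^h_\ell(x):=\{P\circ\pi_m(\sY(h))^{-1}\colon P\in\sD^h(0_r,x)\}\subset\cP(\Omega^m).
\]

\subsection{The Limit Theorem}
Let $\p$ be any metric for the topology of $\cP(\Omega^m)$, and let
\[
\mathsf h(A,A'):=\max\Big\{\sup_{Q\in A}\p(Q,A'),\ \sup_{Q\in A'}\p(Q,A)\Big\}
\]
be the associated Hausdorff distance.

\begin{theorem}\label{main}
Let Standing Assumptions~\ref{SA1}--\ref{SA3} hold.
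\begin{enumerate}
\item[(i)] For all $x\in\R^m$ and $h>0$, the set $\sD^h_\ell(x)$ is nonempty, and the set $\sC(x)$ is nonempty and compact.
\end{enumerate}
Assume Condition~\ref{Lip} as well, and let $h_n\searrow0$ and $x_n\to x_0$.
\begin{enumerate}
\item[(ii)] We have $\mathsf h(\sD^{h_n}_\ell(x_n),\sC(x_0))\to0$.
\item[(iii)] Let $\varphi\colon\Omega^m\to\R$ be bounded and $Q$-a.s.\ continuous for every $Q\in\sC(x_0)$. Let $\varphi^n$ be uniformly bounded upper semianalytic functions that converge to $\varphi$ uniformly on compact sets. Then
\[
\sup_{Q\in\sD^{h_n}_\ell(x_n)}E^Q[\varphi^n]\longrightarrow\sup_{Q\in\sC(x_0)}E^Q[\varphi].
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The first $r$ coordinates of the chain supply the randomness needed in the lower part, and some such source is necessary. Take $m=1$, $\Lambda=[0,1]$, $b(\lambda,x)=\lambda$ and $\sigma=0$. The kernels $\delta_{x+\lambda h}$ on $\R$ generate only point masses on $\Omega^1$. But $\sC(0)$ contains the law of $t\mapsto Ut$ with $U$ uniform on $[0,1]$, which is not a limit of point masses.
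\end{remark}

\section{Supermartingale and Control Descriptions}\label{sec:rep}

\subsection{The Supermartingale Description}
Let $C^3_b$ denote the functions that are bounded and continuous together with their derivatives up to order three, and let $\|\cdot\|_3$ be the usual norm on this space. For $f\in C^2(\R^m)$, set
\begin{align*}
Gf(x)&:=\max_{(\beta,\gamma)\in\Theta(x)}\Big\{\langle\nabla f(x),\beta\rangle+\tfrac12\tr[\nabla^2f(x)\gamma]\Big\},\\
S^f_t&:=f(X_t)-\int_0^tGf(X_s)\,ds.
\end{align*}
The function $Gf$ is continuous because $\Lambda$ is compact. For $f\in C^3_b$, each $S^f_t$ is therefore a bounded continuous function on $\Omega^m$. Recall that a continuous adapted process $S$ with bounded $S_t$ is a $Q$-supermartingale if and only if
\begin{equation}\label{test}
E^Q[g\,(S_t-S_s)]\leq0
\end{equation}
for all $s<t$ and all bounded continuous $g\geq0$ that depend only on the path up to time $s$.

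\begin{lemma}\label{super}
A law $Q\in\cP(\Omega^m)$ with $Q(X_0=x)=1$ belongs to $\sC(x)$ if and only if $S^f$ is a $Q$-supermartingale for every $f\in C^3_b(\R^m)$.
\end{lemma}

\begin{proof}
Necessity follows from It\^o's formula. For sufficiency, let $f$ be a polynomial of degree at most two. On any ball, $f$ agrees with a function in $C^3_b$. Stopping at the exit times of balls shows that $S^f$ is a continuous local supermartingale, that is, a semimartingale with nonincreasing finite variation part. Taking coordinate functions for $f$, we see that $X$ is a semimartingale. Let $(B,C)$ be its characteristics. By It\^o's formula, almost surely,
\begin{equation}\label{meas}
\langle\nabla f(X_t),dB_t\rangle+\tfrac12\tr[\nabla^2f\,dC_t]\leq Gf(X_t)\,dt
\end{equation}
as measures on bounded intervals. The choices $f(y)=\pm y_i$ show that $B$ is absolutely continuous. The choices $f(y)=\pm y_iy_j$ then show the same for $C$. Denote the densities by $\beta$ and $\gamma$.

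Apply \eqref{meas} to the countably many $f$ with rational coefficients. By continuity in the coefficients, outside a single $(dt\otimes Q)$-null set,
\[
\langle\nabla f(X_t),\beta_t\rangle+\tfrac12\tr[\nabla^2f\,\gamma_t]\leq Gf(X_t)
\]
for all polynomials $f$ of degree at most two. As $f$ varies, $(\nabla f(X_t),\nabla^2f)$ runs through all pairs of a vector and a symmetric matrix. Thus no hyperplane strictly separates $(\beta_t,\gamma_t)$ from the compact convex set $\Theta(X_t)$, and so $(\beta_t,\gamma_t)\in\Theta(X_t)$.
\end{proof}

\begin{corollary}\label{compact}
The set $\sC(x)$ is compact.
\end{corollary}

\begin{proof}
It is closed by Lemma~\ref{super} and \eqref{test}. Since $b$ and $\sigma$ are bounded, the Burkholder--Davis--Gundy inequality gives $E^Q\|X_t-X_s\|^4\leq c|t-s|^2$ for $|t-s|\leq1$, uniformly over $Q\in\sC(x)$. By Kolmogorov's criterion, $\sC(x)$ is tight.
\end{proof}

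\subsection{Step Controls}
Assume Condition~\ref{Lip}, and consider a filtered probability space $(\Omega,\cF,(\cF_t),\mathbb P)$ with an $r$-dimensional $(\cF_t)$-Brownian motion $W$. For every predictable $\Lambda$-valued process $u$, It\^o's theorem gives a unique solution $\xi^u$ of
\begin{equation}\label{sde}
d\xi_t=b(u_t,\xi_t)\,dt+\sigma(u_t,\xi_t)\,dW_t,\qquad\xi_0=x_0.
\end{equation}
We call $u$ a \emph{step control with mesh $\tau$} if it takes finitely many values, equals an $\cF_{k\tau}$-measurable variable $U_k$ on each interval $(k\tau,(k+1)\tau]$, and $U_0$ is deterministic. It need not be adapted to $W$.

We use two standard results.
\begin{itemize}
\item \emph{Filippov's lemma} \cite[Theorem~18.17]{AB}. Let $H(s,\lambda)\in\R^k$ be measurable in $s$ and continuous in $\lambda\in\Lambda$. If $\theta$ is measurable and $\theta(s)\in H(s,\Lambda)$ for all $s$, then $\theta(s)=H(s,u(s))$ for a measurable map $u$.
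\item \emph{Representation of local martingales} \cite[Theorem~II.7.1$'$]{IW}. Let $M$ be a continuous local martingale in $\R^m$ with $M_0=0$ and $d\langle M\rangle_t=\rho_t\rho_t^*\,dt$, where $\rho$ is predictable with values in $\R^{m\times r}$. On an extension of the filtered space, $M=\int\rho\,dW$ for an $r$-dimensional Brownian motion $W$.
\end{itemize}

\begin{lemma}\label{step}
Assume Condition~\ref{Lip} and let $Q\in\sC(x_0)$. On some space as above, there are a process $\xi$ with law $Q$ and step controls $u^j$ with meshes $\tau_j\in\{2^{-k}\colon k\in\mathbb N\}$, $\tau_j\to0$, such that $\xi^{u^j}_t\to\xi_t$ in $L^2$ for every $t$.
\end{lemma}

\begin{proof}
Choose predictable densities of the $Q$-characteristics, and modify them on a null set so that they lie in $\Theta(X)$ everywhere. By Filippov's lemma, they equal $(b,\sigma\sigma^*)(u,X)$ for a predictable $u$. After representing the martingale part of $X$, we obtain a solution $\xi=\xi^u$ of \eqref{sde} with law $Q$.

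Consider the subsets of $(0,\infty)\times\Omega$ whose indicator has the form of a step control with some mesh $2^{-k}$. They form an algebra. It generates the predictable $\sigma$-field, because it contains $(s,\infty)\times A$ for all dyadic $s>0$ and $A\in\cF_s$. Hence it approximates every predictable set in the finite measure $e^{-t}dt\otimes\mathbb P$. Round $u$ to a finite $1/j$-net of $\Lambda$, approximate the finitely many level sets by sets of the algebra, and make these into a partition. This gives step controls $u^j$ with $u^j\to u$ in measure. A mesh can always be halved, so we may take $\tau_j\to0$.

Fix $T>0$. By Condition~\ref{Lip} and It\^o's isometry, for $t\leq T$,
\[
E\|\xi^{u^j}_t-\xi_t\|^2\leq c_T\int_0^tE\|\xi^{u^j}_s-\xi_s\|^2\,ds
+c_T\,E\int_0^T\|(b,\sigma)(u^j_s,\xi_s)-(b,\sigma)(u_s,\xi_s)\|^2\,ds.
\]
The last term tends to zero because $b$ and $\sigma$ are bounded and continuous. Gronwall's lemma finishes the proof.
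\end{proof}

\section{Proof of Theorem~\ref{main}~(i) and (ii)}\label{sec:pf}

From now on, $h_n\searrow0$, $x_n\to x_0$ and $\sD_n:=\sD^{h_n}_\ell(x_n)$. Discarding finitely many terms, we assume that $h_n\leq\delta$. We shall often pass to the limit by the following standard fact.

\begin{lemma}\label{cc}
Let $\mu_n\to\mu$ in $\cP(E)$, where $E$ is Polish, and let $g_n$ and $g$ be uniformly bounded and universally measurable. Suppose that, for $\mu$-a.e.\ $y$, we have $g_n(y_n)\to g(y)$ whenever $y_n\to y$. Then $\int g_n\,d\mu_n\to\int g\,d\mu$.
\end{lemma}

\begin{proof}
Combine Skorokhod's representation theorem with dominated convergence.
\end{proof}

\subsection{The ``Upper'' Part}
For $f\in C^3_b(\R^d)$, define
\[
\bar Lf(\lambda,z):=\langle\nabla f(z),\bar b(\lambda,z)\rangle+\tfrac12\tr[\nabla^2f(z)\bar a(\lambda,z)],\qquad
\bar Gf(z):=\max_{\lambda}\bar Lf(\lambda,z).
\]

We use the following tightness criterion \cite[Theorem~1.4.11]{SV}. Let $P_n$ be laws on $(\R^d)^{\mathbb Z_+}$ under which $Y_0$ is uniformly bounded. Then the laws $P_n\circ\sY(h_n)^{-1}$ are relatively compact if both of the following hold.
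\begin{enumerate}
\item[(T1)] For every nonnegative $f\in C_c^\infty(\R^d)$, there is a constant $c_f$, the same for all $n$ and all translates of $f$, such that $(f(Y_k)+c_fkh_n)_{k\geq0}$ is a $P_n$-submartingale.
\item[(T2)] For all $T,\eps>0$, we have $\sum_{kh_n\leq T}P_n(\|Y_{k+1}-Y_k\|\geq\eps)\to0$.
\end{enumerate}

\begin{proposition}\label{upper}
\begin{enumerate}
\item[(a)] Let $z_n\to z$ in $\R^d$ and $P_n\in\sD^{h_n}(z_n)$. The laws $R_n:=P_n\circ\sY(h_n)^{-1}$ are relatively compact in $\cP(\Omega^d)$. Under each accumulation point, $X_0=z$ and
\[
\bar S^f:=f(X)-\int_0^\cdot\bar Gf(X_s)\,ds
\]
is a supermartingale for every $f\in C^3_b(\R^d)$.
\item[(b)] Every sequence $Q_n\in\sD_n$ is relatively compact, and its accumulation points lie in $\sC(x_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $f\in C^3_b(\R^d)$, put
\[
A_nf(\lambda,z):=\frac1{h_n}\int(f(y)-f(z))\,\Pi_{h_n}(\lambda,z,dy),\qquad G_nf(z):=\max_\lambda A_nf(\lambda,z).
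\]
Both functions are continuous by Standing Assumption~\ref{SA1}. For $\eps\in(0,1)$, use Taylor's formula on $\{\|y-z\|<\eps\}$ and the boundedness of $f$ and its derivatives on the complement. This gives
\[
\Big|A_nf-\langle\nabla f,b_{h_n}\rangle-\tfrac12\tr[\nabla^2f\,a_{h_n}]\Big|\leq c\,\|f\|_3\,\big(\eps\tr a_{h_n}+\Delta^\eps_{h_n}\big),
\]
where $c$ depends only on $d$. By Standing Assumptions~\ref{SA2} and~\ref{SA3}, there is a constant $c'$, independent of $n$ and $f$, such that
\begin{equation}\label{gen}
|A_nf|\leq c'\|f\|_3,\qquad\text{and}\qquad G_nf\to\bar Gf\ \text{ uniformly on compact sets}.
\end{equation}
By the definition of $\sD^{h_n}(z_n)$,
\begin{equation}\label{drift}
-c'\|f\|_3\,h_n\leq E^{P_n}[f(Y_{k+1})-f(Y_k)\mid\cG_k]\leq h_nG_nf(Y_k).
\end{equation}
The left inequality gives (T1). The sum in (T2) is at most $(T+h_n)\Delta^\eps_{h_n}$, which tends to zero. So $(R_n)$ is relatively compact.

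Pass to a subsequence with $R_n\to R$. Clearly $R(X_0=z)=1$. On $\Omega^d$, define
\[
S^n_t:=f(X_{kh_n})-h_n\sum_{i<k}G_nf(X_{ih_n}),\qquad k:=\lceil t/h_n\rceil.
\]
Take $s<t$ and $g$ as in \eqref{test}. The variable $g(\sY(h_n))$ is $\cG_{\lceil s/h_n\rceil}$-measurable, so the right inequality in \eqref{drift} gives
\[
E^{R_n}[g\,(S^n_t-S^n_s)]\leq0.
\]
By \eqref{gen}, for each $t$ the functions $S^n_t$ are uniformly bounded, and $S^n_t(\omega_n)\to\bar S^f_t(\omega)$ whenever $\omega_n\to\omega$. Lemma~\ref{cc} yields $E^R[g\,(\bar S^f_t-\bar S^f_s)]\leq0$.

(b) Each $Q_n$ is the image under $\pi_m$ of a law $R_n$ as in (a), with $z_n=(0_r,x_n)$. For $f\in C^3_b(\R^m)$, we have $\bar G(f\circ\pi_m)=(Gf)\circ\pi_m$. The claim follows from (a) and Lemma~\ref{super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
A constant action gives an element of $\sD^h_\ell(x)$. Proposition~\ref{upper}~(b), with $x_n=x$, then shows that $\sC(x)$ is nonempty. It is compact by Corollary~\ref{compact}.
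\end{proof}

\subsection{The ``Lower'' Part}
Condition~\ref{Lip} is assumed throughout this subsection. Our aim is the following statement.

\begin{proposition}\label{lower}
For every $Q\in\sC(x_0)$, we have $\p(Q,\sD_n)\to0$.
\end{proposition}

We first show how to imitate one random action.

\begin{lemma}\label{cut}
Let $F$ be a finite set, and let $\nu\in\cP(\R^p\times F)$ have first marginal $\mu$. Suppose that some coordinate of $\R^p$ has an atomless law under $\mu$. If $\mu_n\to\mu$, then there are Borel maps $\alpha_n\colon\R^p\to F$ such that $\mu_n\circ(\id,\alpha_n)^{-1}\to\nu$.
\end{lemma}

\begin{proof}
Say that the first coordinate is atomless. Each coordinate has at most countably many atoms, so there is $c\in\R$ such that none has an atom in $c+\mathbb Q$. For $j\in\mathbb N$, partition $\R^p$ into the half-open cubes of the grid $(c+j^{-1}\mathbb Z)^p$.

For such a cube $I$, the function $t\mapsto\mu(I\cap\{v_1<t\})$ rises continuously from $0$ to $\mu(I)=\sum_{\lambda\in F}\nu(I\times\{\lambda\})$. We can therefore cut $I$, by hyperplanes $\{v_1=t\}$, into slabs $I_\lambda$ with
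\[
\mu(I_\lambda)=\nu(I\times\{\lambda\}),\qquad\lambda\in F.
\]
Put $\beta_j:=\lambda$ on $I_\lambda$, for all $I$ and $\lambda$. The discontinuities of $\beta_j$ lie in countably many $\mu$-null hyperplanes. By the continuous mapping theorem,
\[
\mu_n\circ(\id,\beta_j)^{-1}\longrightarrow\nu_j:=\mu\circ(\id,\beta_j)^{-1},\qquad n\to\infty.
\]
The measures $\nu_j$ and $\nu$ give the same mass to every set $I\times\{\lambda\}$. Hence their integrals of a bounded function that is $1$-Lipschitz in $v$ differ by at most $\sqrt p/j$, and so $\nu_j\to\nu$. Since $\cP(\R^p\times F)$ is metrizable, we may take $\alpha_n:=\beta_{j(n)}$ with $j(n)\to\infty$ slowly enough.
\end{proof}

Next we treat one block of time with a constant action. Fix $\tau>0$ and put $N_n:=\lceil\tau/h_n\rceil$, so that $N_nh_n\to\tau$. Let $K_n(\lambda,\cdot,\cdot)$ be the $N_n$-step kernel of $\Pi_{h_n}(\lambda,\cdot,\cdot)$.

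For $u\equiv\lambda$, the pair $(W,\xi^u)$ solves an equation on $\R^d$ with Lipschitz coefficients and generator $\bar L(\cdot)(\lambda,\cdot)$. The corresponding martingale problem thus has exactly one solution for each starting point, and the solutions are Markov \cite[Chapters~5 and~6]{SV}. Let $K(\lambda,\cdot,\cdot)$ be their transition kernel over time $\tau$. The next lemma is the classical diffusion approximation of \cite[Section~11.2]{SV}, and we already have all that is needed to prove it.

\begin{lemma}\label{block}
If $z_n\to z$, then $K_n(\lambda,z_n,\cdot)\to K(\lambda,z,\cdot)$ for every $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{upper}~(a), with the action space $\{\lambda\}$, to both $f$ and $-f$. Every accumulation point of the interpolated chains solves the martingale problem started at $z$, so the chains converge to its unique solution. Lemma~\ref{cc}, applied to functions of $X_{N_nh_n}$, gives the claim.
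\end{proof}

We now alternate the last two lemmas.

\begin{lemma}\label{induction}
Let $u$ be a step control with mesh $\tau$. There are $Q_n\in\sD_n$ such that, under every accumulation point of $(Q_n)$, the sequence $(X_{k\tau})_{k\geq0}$ has the law of $(\xi^u_{k\tau})_{k\geq0}$.
\end{lemma}

\begin{proof}
Let $F\subset\Lambda$ be the finite range of $u$, and put
\[
Z:=(W,\xi^u),\qquad V_k:=(Z_0,Z_\tau,\dots,Z_{k\tau}).
\]
On the event $\{U_k=\lambda\}\in\cF_{k\tau}$, the process $Z$ solves the equation with constant action $\lambda$ during $[k\tau,(k+1)\tau]$. By uniqueness, the conditional law of $Z_{(k+1)\tau}$ given $\cF_{k\tau}$ is $K(U_k,Z_{k\tau},\cdot)$.

We shall choose Borel maps $\alpha^n_k\colon(\R^d)^{k+1}\to F$ for $k\geq0$. They define a law $P_n\in\sD^{h_n}(0_r,x_n)$ as follows. At step $kN_n$, the chain reads
\[
V^n_k:=(Y_0,Y_{N_n},\dots,Y_{kN_n})
\]
and uses the action $\alpha^n_k(V^n_k)$ for its next $N_n$ transitions. The law of $V^n_k$ depends only on $\alpha^n_0,\dots,\alpha^n_{k-1}$. We choose the maps by induction on $k$ so that
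\begin{equation}\label{ind}
V^n_k\longrightarrow V_k\quad\text{in law as }n\to\infty.
\end{equation}

For $k=0$, this holds because $x_n\to x_0$. Suppose that it holds for some $k$. Then there are maps $\alpha^n_k$ with
\begin{equation}\label{joint}
(V^n_k,\alpha^n_k(V^n_k))\longrightarrow(V_k,U_k)\quad\text{in law}.
\end{equation}
Indeed, for $k=0$ we take the constant $U_0$. For $k\geq1$, the vector $V_k$ has the Gaussian coordinate $W^1_\tau$, and Lemma~\ref{cut} applies.

Let $g$ be a bounded Lipschitz function on $(\R^d)^{k+2}$. For $v=(v_0,\dots,v_k)$ and $\lambda\in F$, put
\[
\hat g_n(v,\lambda):=\int g(v,z)\,K_n(\lambda,v_k,dz),\qquad
\hat g(v,\lambda):=\int g(v,z)\,K(\lambda,v_k,dz).
\]
If $(v^n,\lambda^n)\to(v,\lambda)$, then $\lambda^n=\lambda$ eventually, and Lemma~\ref{block} gives $\hat g_n(v^n,\lambda^n)\to\hat g(v,\lambda)$. By \eqref{joint} and Lemma~\ref{cc},
\[
E^{P_n}[g(V^n_{k+1})]=E^{P_n}\big[\hat g_n(V^n_k,\alpha^n_k(V^n_k))\big]\longrightarrow E[\hat g(V_k,U_k)]=E[g(V_{k+1})].
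\]
This is \eqref{ind} for $k+1$, and the induction is complete.

Let $Q_n\in\sD_n$ be the law of $\pi_m(\sY(h_n))$ under $P_n$, and suppose that $Q_n\to Q'$ along a subsequence. Fix $k$. By \eqref{ind}, the $Q_n$-law of $(X_{iN_nh_n})_{i\leq k}$ converges to the law of $(\xi^u_{i\tau})_{i\leq k}$. By Lemma~\ref{cc}, along the subsequence it also converges to the $Q'$-law of $(X_{i\tau})_{i\leq k}$. The two limits therefore agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\eta:=\limsup_n\p(Q,\sD_n)$, and pass to a subsequence along which $\p(Q,\sD_n)\to\eta$. Take $\xi$, $u^j$ and $\tau_j$ from Lemma~\ref{step}. For each $j$, apply Lemma~\ref{induction} to $u^j$. By Proposition~\ref{upper}~(b), the resulting sequence has an accumulation point $Q^j\in\sC(x_0)$. Since $Q^j$ is a limit of elements of the sets $\sD_n$, we have $\eta\leq\p(Q,Q^j)$.

Any dyadic times $t_1,\dots,t_k$ are multiples of $\tau_j$ for large $j$. The $Q^j$-law of $(X_{t_i})_{i\leq k}$ is then the law of $(\xi^{u^j}_{t_i})_{i\leq k}$, which converges to the $Q$-law of $(X_{t_i})_{i\leq k}$. A law on $\Omega^m$ is determined by its marginals at dyadic times, and $\sC(x_0)$ is compact. Hence $Q^j\to Q$, and $\eta=0$.
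\end{proof}

\subsection{Proof of Theorem~\ref{main}~(ii)}
Suppose that $\sup_{Q\in\sD_n}\p(Q,\sC(x_0))$ does not tend to zero. Then some sequence $Q_n\in\sD_n$ stays at a positive distance from $\sC(x_0)$ along a subsequence. This contradicts Proposition~\ref{upper}~(b).

The functions $\p(\cdot,\sD_n)$ are $1$-Lipschitz. By Proposition~\ref{lower}, they tend to zero pointwise on the compact set $\sC(x_0)$, and hence uniformly on it. So both terms in the Hausdorff distance tend to zero. \qed

\section{Proof of Theorem~\ref{main}~(iii)}\label{sec:val}

The functions $\varphi^n$ are universally measurable, and so is their pointwise limit $\varphi$. If $\omega_n\to\omega$, then $\{\omega,\omega_1,\omega_2,\dots\}$ is compact, so that $\varphi^n(\omega_n)-\varphi(\omega_n)\to0$. If $\varphi$ is continuous at $\omega$, it follows that $\varphi^n(\omega_n)\to\varphi(\omega)$. Lemma~\ref{cc} therefore shows that, along any subsequence,
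\begin{equation}\label{val}
Q_n\to Q\in\sC(x_0)\quad\Longrightarrow\quad E^{Q_n}[\varphi^n]\to E^Q[\varphi].
\end{equation}

Write $s_n:=\sup_{Q\in\sD_n}E^Q[\varphi^n]$ and $s:=\sup_{Q\in\sC(x_0)}E^Q[\varphi]$. Choose $Q_n\in\sD_n$ with $E^{Q_n}[\varphi^n]\geq s_n-1/n$. By Proposition~\ref{upper}~(b), there is a subsequence along which $s_n$ tends to its upper limit and $Q_n$ tends to an element of $\sC(x_0)$. Then \eqref{val} gives $\limsup_ns_n\leq s$.

Conversely, let $Q\in\sC(x_0)$. Proposition~\ref{lower} provides $Q_n\in\sD_n$ with $Q_n\to Q$, and \eqref{val} gives $\liminf_ns_n\geq E^Q[\varphi]$. Taking the supremum over $Q$, we obtain $\liminf_ns_n\geq s$. \qed

\begin{remark}
With Fatou's lemma in place of dominated convergence in Lemma~\ref{cc}, the same argument gives the one-sided results \cite[Theorems~2.11 and~2.12]{Cr}. If $\varphi$ is only almost surely upper semicontinuous, then $\limsup_ns_n\leq s$, even without Condition~\ref{Lip}. If $\varphi$ is only almost surely lower semicontinuous and Condition~\ref{Lip} holds, then $\liminf_ns_n\geq s$.
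\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} C.~D. Aliprantis and K.~C. Border, \emph{Infinite Dimensional Analysis}, 3rd ed., Springer, 2006.

\bibitem{BL} M.~Beiglb\"ock and D.~Lacker, Denseness of adapted processes among causal couplings, arXiv:1805.03185.

\bibitem{BN} B.~Bouchard and M.~Nutz, Arbitrage and duality in nondominated discrete-time models, \emph{Ann. Appl. Probab.} 25 (2015), 823--859.

\bibitem{CDL} R.~Carmona, F.~Delarue and D.~Lacker, Mean field games with common noise, \emph{Ann. Probab.} 44 (2016), 3740--3803.

\bibitem{Cr} D.~Criens, Robust market convergence: from discrete to continuous time, arXiv:2402.16108.

\bibitem{DNS} Y.~Dolinsky, M.~Nutz and H.~M. Soner, Weak approximation of $G$-expectations, \emph{Stochastic Process. Appl.} 122 (2012), 664--675.

\bibitem{FP} E.~A. Feinberg and A.~B. Piunovskiy, Sufficiency of deterministic policies for atomless discounted and uniformly absorbing MDPs with multiple criteria, arXiv:1806.06170.

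\bibitem{IW} N.~Ikeda and S.~Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{Ka} Yu.~M. Kabanov, On sets of laws of continuous martingales, \emph{Theory Probab. Appl.} 65 (2021), 652--655.

\bibitem{Kr80} N.~V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{Kr02} N.~V. Krylov, A supermartingale characterization of sets of stochastic integrals and applications, \emph{Probab. Theory Related Fields} 123 (2002), 521--552.

\bibitem{KD} H.~J. Kushner and P.~Dupuis, \emph{Numerical Methods for Stochastic Control Problems in Continuous Time}, 2nd ed., Springer, 2001.

\bibitem{NN} A.~Neufeld and M.~Nutz, Measurability of semimartingale characteristics with respect to the probability law, \emph{Stochastic Process. Appl.} 124 (2014), 3819--3845.

\bibitem{PCP} J.~Park, D.~Criens and H.~Park, Sublinear Markov semigroups beyond uniqueness, arXiv:2609.37881.

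\bibitem{Pe} S.~Peng, $G$-expectation, $G$-Brownian motion and related stochastic calculus of It\^o type, in \emph{Stochastic Analysis and Applications}, Abel Symp. 2, Springer, 2007, 541--567.

\bibitem{PTZ} L.~Pfeiffer, X.~Tan and Y.-L. Zhou, Duality and approximation of stochastic optimal control problems under expectation constraints, \emph{SIAM J. Control Optim.} 59 (2021), 3231--3260.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
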